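# A short proof that compact limits of complex symmetric operators are complex symmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia and Poore proved that a compact operator which is a norm limit of complex symmetric operators is itself complex symmetric. We give a half-page proof that uses one weak limit and no spectral theory. The same argument yields the extension to essentially normal operators due to Guo, Ji and Zhu.

## 1. Introduction

Let $H$ be a separable complex Hilbert space. A *conjugation* on $H$ is a conjugate-linear isometry $C$ with $C^2=I$. An operator $T\in B(H)$ is *complex symmetric* if $T=CT^*C$ for some conjugation $C$. We write $CSO$ for the set of these operators and $\overline{CSO}$ for its norm closure.

Garcia and Wogen [3] asked whether $CSO$ is norm closed. In infinite dimensions it is not, as was shown by Zhu, Li and Ji [7] and then by Garcia and Poore [2]. The main theorem of [1] says that there is no compact counterexample.

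**Theorem 1** (Garcia–Poore [1, Theorem 4]). *If $T\in\overline{CSO}$ is compact, then $T\in CSO$.*

The approximating operators need not be compact, and their conjugations may vary.

### Previous proofs

I know of three routes to Theorem 1.

1. Garcia and Poore first reduce to the case in which $\operatorname{ran}T+\operatorname{ran}T^*$ is dense. They then show that a subsequence of the approximating conjugations converges strongly. This uses the polar decomposition, the spectral theorem for $|T|$, and an induction over the distinct singular values. Each stage of the induction needs a spectral gap estimate and a dimension count.

2. Guo, Ji and Zhu developed a $C^*$-algebraic approach to $\overline{CSO}$. They proved the stronger result that every essentially normal operator in $\overline{CSO}$ is complex symmetric [4, Theorem 7.3].

3. Zhu [6] proved that $T\in\overline{CSO}$ if and only if $T$ is approximately unitarily equivalent to a complex symmetric operator. Theorem 1 follows from this and two further facts. First, approximately unitarily equivalent compact operators are unitarily equivalent up to zero direct summands. Second, zero summands do not affect complex symmetry [3, Lemma 1].

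The results of [4] and [6] are quoted here from the account in [5, Section 1].

### What is new

The contribution of this note is the proof in Section 2. We take a *weak* limit $C$ of the approximating conjugations. It need not be a conjugation, but it is automatically one on the subspace $\ker(I-C^2)$. A single triangle inequality shows that this subspace contains the ranges of $T$ and $T^*$. That inequality replaces the whole singular value analysis of [1]. No preliminary reduction, $C^*$-algebra theory, or earlier result on complex symmetric operators is needed.

The plan of passing to a limit of the conjugations comes from [1], as does the one-line estimate (1), which we reprove. Taking weak limits of approximate intertwiners is a familiar device in operator theory.

We use two textbook facts.

* **(a)** Every sequence of contractions on $H$ has a subsequence converging to a contraction in the weak operator topology. The same holds for conjugate-linear contractions, as one sees by composing on the right with a fixed conjugation.
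* **(b)** A compact operator maps weakly convergent sequences to norm convergent sequences.

## 2. Proof of Theorem 1

Let $\|T_n-T\|\to0$, where $T_n=C_nT_n^*C_n$ and each $C_n$ is a conjugation. Throughout the proof, $A$ denotes either $T$ or $T^*$.

**Step 1: take a weak limit.** Since $C_nT_n=T_n^*C_n$ and $C_nT_n^*=T_nC_n$, we have

$$
\|C_nA-A^*C_n\|\le 2\|T-T_n\|\longrightarrow 0. \tag{1}
$$

By (a), we may pass to a subsequence so that $C_nx\to Cx$ weakly for every $x\in H$, where $C$ is a conjugate-linear contraction. Taking weak limits in (1) gives

$$
CA=A^*C. \tag{2}
$$

The closed subspace $M=\ker(I-C^2)$ is invariant under $C$. For $x\in M$ we have $\|x\|=\|C^2x\|\le\|Cx\|\le\|x\|$. Hence $C|_M$ is a conjugation on $M$.

**Step 2: $M$ contains the range of $A$.** Fix $x\in H$ and put $y=CAx=A^*Cx$. Since $C_n$ is an isometric involution,

$$
\|Ax-C_ny\|=\|C_nAx-y\|\le\|(C_nA-A^*C_n)x\|+\|A^*(C_nx-Cx)\|.
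$$

The first term on the right tends to $0$ by (1). The second tends to $0$ by (b), because $A^*$ is compact. Thus $C_ny\to Ax$. But $C_ny\to Cy$ weakly, so $Ax=Cy=C^2Ax$. That is, $Ax\in M$.

**Step 3: extend the conjugation.** By Step 2, $T$ and $T^*$ both have range in $M$, so both vanish on $M^\perp$. Let $C'$ be any conjugation on $M^\perp$, for instance conjugation of the coordinates in an orthonormal basis. Then $J=C|_M\oplus C'$ is a conjugation on $H$. The identity $JT=T^*J$ holds on $M$ by (2), and on $M^\perp$ because both sides vanish there. Therefore $T=JT^*J$. $\qquad\blacksquare$

**Remark.** The subspace $M$ can be proper. Take $T=0$ and an orthonormal basis $(e_j)_{j\ge1}$. Let $C_n$ be the conjugation that reverses $e_1,\dots,e_n$ and fixes the other basis vectors. Then $C=0$ and $M=\{0\}$.

## 3. Further consequences of the argument

This section is not needed for Theorem 1. It shows that the same proof also gives the stronger theorem of [4] and a second theorem of [1].

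Let $C^*(T)$ be the norm-closed algebra generated by $I$, $T$ and $T^*$. The role of the compact operators in this algebra is a central theme of [4, 6], and I claim no priority for the statements below.

**Proposition 2.** *Every $T\in\overline{CSO}$ has a reducing subspace $M$, possibly zero, such that $T|_M$ is complex symmetric and $M$ contains the range of every compact operator in $C^*(T)$.*

*Proof.* Step 1 did not use compactness, so we may take $C_n$, $C$ and $M$ as there. By (2), $C^2$ commutes with $T$ and $T^*$, so $M$ reduces $T$. By (2) again, $T|_M$ is complex symmetric with respect to $C|_M$.

The maps $X\mapsto C_nXC_n$ on $B(H)$ are conjugate-linear, multiplicative and isometric. Hence the operators $X$ for which $C_nXC_n$ converges in norm form a closed unital algebra. By (1) this algebra contains $T$ and $T^*$, so it contains $C^*(T)$.

Let $K\in C^*(T)$ be compact. Then $L=\lim C_nKC_n$ is compact and $\|C_nK-LC_n\|\to0$. Taking weak limits gives $CK=LC$. Step 2, with $K$ and $L$ in place of $A$ and $A^*$, now shows that $\operatorname{ran}K\subseteq M$. $\qquad\blacksquare$

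**Corollary 3** (Guo–Ji–Zhu [4, Theorem 7.3]). *If $T\in\overline{CSO}$ and $T^*T-TT^*$ is compact, then $T\in CSO$.*

*Proof.* Take $M$ from Proposition 2. The self-adjoint operator $T^*T-TT^*$ has range in $M$, so it vanishes on $M^\perp$. Thus $T|_{M^\perp}$ is normal. By the spectral theorem it is unitarily equivalent to a multiplication operator on some $L^2(\mu)$, which is complex symmetric with respect to $f\mapsto\bar f$. So $T$ is a direct sum of two complex symmetric operators, and is therefore complex symmetric. $\qquad\blacksquare$

The next corollary contains both parts of [1, Theorem 7], which are proved there by two different methods.

**Corollary 4.** *Let $(e_j)_{j\ge1}$ be an orthonormal basis of $H$, and let $Te_j=\alpha_je_{j+1}$ with bounded weights $\alpha_j>0$. If $T\in\overline{CSO}$, then $0$, every $\alpha_k$, and $\sup_j\alpha_j$ are subsequential limits of $(\alpha_j)$.*

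*Proof.* We have $\ker T=\{0\}$ and $\ker T^*=\mathbb Ce_1$. A conjugation $J$ with $T=JT^*J$ would map $\ker T^*$ onto $\ker T$, so $T\notin CSO$. The subspace $M$ of Proposition 2 is therefore not $H$.

The projection onto $M$ commutes with $T^*$, so it leaves $\mathbb Ce_1$ invariant. Hence $e_1$ lies in $M$ or in $M^\perp$. Since $e_1$ is cyclic for $T$ and $M\ne H$, we get $M=\{0\}$. Thus $C^*(T)$ contains no nonzero compact operator.

Put $\alpha_0=0$, so that

$$
D=(TT^*)^{1/2}=\operatorname{diag}(\alpha_0,\alpha_1,\alpha_2,\dots)\in C^*(T).
$$

Suppose that some $\alpha_k$ with $k\ge0$ is not a subsequential limit. Then there is a continuous function $f$ with $f(\alpha_k)=1$ and $f(\alpha_j)=0$ for all but finitely many $j$. The operator $f(D)\in C^*(T)$ is nonzero and has finite rank, a contradiction. Finally, the set of subsequential limits is closed, so it also contains $\sup_j\alpha_j$. $\qquad\blacksquare$

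## References

[1] S. R. Garcia and D. E. Poore, *On the closure of the complex symmetric operators: compact operators and weighted shifts*, J. Funct. Anal. 264 (2013), 691–712; arXiv:1106.4855.

[2] S. R. Garcia and D. E. Poore, *On the norm closure problem for complex symmetric operators*, Proc. Amer. Math. Soc. 141 (2013), 549.

[3] S. R. Garcia and W. R. Wogen, *Complex symmetric partial isometries*, J. Funct. Anal. 257 (2009), 1251–1260.

[4] K. Guo, Y. Ji and S. Zhu, *A $C^*$-algebra approach to complex symmetric operators*, Trans. Amer. Math. Soc. 367 (2015), 6903–6942.

[5] T. Liu, J. Zhao and S. Zhu, *Reducible and irreducible approximation of complex symmetric operators*, arXiv:1812.04733.

[6] S. Zhu, *Approximation of complex symmetric operators*, Math. Ann. 364 (2016), 373–399.

[7] S. Zhu, C. G. Li and Y. Q. Ji, *The class of complex symmetric operators is not norm closed*, Proc. Amer. Math. Soc. 140 (2012), 1705–1708.
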